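\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\piv}{Piv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the covariance formula for topological events]
{A short proof of the covariance formula for\\ topological events of smooth Gaussian fields}
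\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, Muirhead and Rivera expressed the covariance of two topological events of a smooth Gaussian field as the integral of the covariance kernel against signed `pivotal measures'. We give a short proof of their formula under the original hypotheses. We perturb two correlated copies of the field by the same independent noise, and use the Kac--Rice formula to count the pairs of times at which the two events change. No finite-dimensional approximation is needed, and no surface integral in a space of functions.
\end{abstract}
\maketitle

\section{Introduction}

Many questions about a smooth Gaussian field $f$ concern events that are determined by the topology of the excursion set $\{f>0\}$, such as the existence of a crossing or the value of a component count. Beliaev, Muirhead and Rivera \cite{bmr} found an exact expression for
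\[
\cov(A_1,A_2)=\prob[A_1\cap A_2]-\prob[A_1]\prob[A_2]
\]
that is valid for any two such events. It implies mixing and concentration bounds \cite{bmr}, and it is the input to later work on variance asymptotics \cite{bmm_cov} and limit theorems \cite{mcauley}. The purpose of this paper is to give it a short proof.

\smallskip
Our argument is easiest to picture when $A_1$ and $A_2$ are crossing events for two planar rectangles. Take two copies of $f$ with correlation $t$, and let $Q(t)$ be the probability that the first realises $A_1$ and the second realises $A_2$, so that $\cov(A_1,A_2)=Q(1)-Q(0)$. Now move both copies a little in the direction of one and the same independent centred copy $g$ of $f$. The formula comes from three observations:
\begin{itemize}
\item The expected product of the changes in the two indicator functions is exactly twice an increment of $Q$.
\item A crossing can only appear or disappear when a critical value passes through zero. The product is therefore a signed count of pairs $(x_1,x_2)$ of critical points at level zero, and the Kac--Rice formula gives its mean.
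\item The two critical values move with velocities $g(x_1)$ and $g(x_2)$, which enter the Kac--Rice Jacobian. The mean of their product is the covariance kernel $K(x_1,x_2)$.
\end{itemize}

The proof in \cite{bmr}, which builds on \cite{piterbarg,rv} and is the only one we know of, takes a different route. It approximates $f$ by finite-dimensional fields with extra non-degeneracy, shows that the boundary of an event is a hypersurface in function space up to a null set, applies Piterbarg's formula, converts the resulting surface integral by computing normal vectors and normal Jacobians, and passes to the limit. We need none of these steps. We do take from \cite{bmr} the interpolation $Q$, the use of Thom's isotopy lemma and of Bulinskaya's lemma, and the local picture near a function with one critical point at level zero (compare Lemma~\ref{l:top} with \cite[Sections 5.1--5.2]{bmr}). No result of that paper is assumed.

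Two other ingredients have precedents. Rotating a Gaussian vector towards an independent copy is the device of Maurey and Pisier \cite{pisier}, and Kane \cite{kane} counted sign changes along such a rotation to bound noise sensitivity. Beliaev, McAuley and Muirhead \cite[Section 4]{bmm_fluc} used the Kac--Rice formula to bound the number of topological changes along a path of fields. What we add is that a signed count along two paths driven by the same noise yields the covariance formula exactly.

\section{The covariance formula}

In this section we recall the setting of \cite[Section 2.1]{bmr} and state the formula. We follow the corrected arXiv version, in which zero-dimensional strata contribute. Throughout, $M$ is a smooth Riemannian manifold of positive dimension without boundary.

\begin{definition}[Stratified set]
A \emph{stratified set} is a compact set $B\subset M$ with a finite partition $\calF$ into smooth submanifolds, the \emph{strata}, with the following properties. A stratum $F$ that meets the closure of another stratum $F'$ is contained in it. In that case we write $F<F'$ and require:
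\begin{itemize}
\item[(W)] \emph{Whitney's condition (b).} If $y_n\in F'$ and $x_n\in F$ tend to the same point of $F$ then, in a chart, the angle between $y_n-x_n$ and $T_{y_n}F'$ tends to zero.
\item[(T)] \emph{Tameness.} The map $y\mapsto T_yF'$ and its derivatives extend continuously to $F$. The limits, still written $T_xF'$, form a smooth vector bundle over $F$ that contains $TF$.
\end{itemize}
\end{definition}

Condition (W) forces $\dim F<\dim F'$ \cite[\S2]{mather}. We write $\dd x$ for the sum of the Riemannian volume measures of the strata, with counting measure in dimension zero. This measure is finite. That is clear for polytopes and smooth domains, and Appendix~\ref{a:vol} covers the general case.

For $u\in C^2(M)$ and $x$ in a stratum $F$, set
\[
j_xu=\big(u(x),\,d_xu|_{T_xF}\big)\in\R\times T_x^*F .
\]
If $j_xu=0$, let $H_xu$ be the Hessian of $u|_F$ at $x$, with $\det H_xu=1$ when $\dim F=0$. Determinants and densities always refer to orthonormal coordinates. Let $\|u\|$ be the $C^2$ norm on a fixed compact neighbourhood of the stratified sets under consideration. By (T) and compactness, the strata have bounded second fundamental form, so that uniformly in $x$
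\begin{equation}\label{e:hess}
|\det H_xu|\le C(1+\|u\|)^{\dim M}.
\end{equation}

Let $f$ be a Gaussian field on $M$ with mean $\mu$ and covariance kernel $K$.

\begin{condition}\label{c:nd}
Almost surely $f\in C^2(M)$, and $(f(x),d_xf,f(y),d_yf)$ is non-degenerate whenever $x\ne y$.
\end{condition}

In particular $\mu\in C^2(M)$, and $\|f\|$ has moments of all orders by Fernique's theorem.

\begin{definition}[Topological events and pivotal points]
Two subsets of $B$ are \emph{isotopic} if one is carried to the other by an isotopy of $B$ that starts at the identity and preserves every stratum. Fix a collection of isotopy classes, and let $\hat A$ be the set of functions $u$ for which the class of $\{u>0\}\cap B$ is in the collection. Then $A=\{f\in\hat A\}$ is called a \emph{topological event} on $B$.

For a sign $\sigma$, we write $u\in\piv^\sigma_x(\hat A)$ if every neighbourhood of $x$ supports some $h\in C^2_c(M)$ with $\sigma h\ge0$ such that $u+ah\in\hat A$ and $u-ah\notin\hat A$ for all small $a>0$.
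\end{definition}

Fix topological events $A_1,A_2$ on stratified sets $B_1,B_2$, which may intersect. Objects with index $i$ refer to $B_i$ and $\hat A_i$. Given an independent copy $\tilde f$ of $f$ and $t\in[-1,1]$, put
\[
f^1_t=f,\qquad f^2_t=\mu+t(f-\mu)+\sqrt{1-t^2}\,(\tilde f-\mu),\qquad
Q(t)=\prob\big[f^1_t\in\hat A_1,\ f^2_t\in\hat A_2\big].
\]
If $|t|<1$, the vector $(j_{x_1}f^1_t,j_{x_2}f^2_t)$ is non-degenerate for all $x_i\in B_i$, even when $x_1=x_2$, because its second component is non-degenerate given $f$. Let $\gamma_{t;x_1,x_2}(0)$ be its density at zero, and let $\E_{t;x_1,x_2}$ denote expectation given that it vanishes. All conditioning is by Gaussian regression.

\begin{definition}[Pivotal measures]
The \emph{pivotal intensities} are
\[
I^\pm_t(x_1,x_2)=\gamma_{t;x_1,x_2}(0)\sum_{\sigma_1\sigma_2=\pm}
\E_{t;x_1,x_2}\Big[\prod_{i=1,2}|\det H_{x_i}f^i_t|\,\one\big\{f^i_t\in\piv^{\sigma_i}_{x_i}(\hat A_i)\big\}\Big].
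\]
For $\tau\in[0,1]$ let $\dd\pi^\pm_\tau=\big(\int_0^\tau I_t^\pm(x_1,x_2)\,\dd t\big)\,\dd x_1\dd x_2$. The \emph{pivotal measures} are $\pi^\pm=\pi^\pm_1$.
\end{definition}

The events above are measurable up to null sets, by Lemmas~\ref{l:top} and~\ref{l:gen} below.

\begin{theorem}[Covariance formula \cite{bmr}]\label{t:main}
Assume Condition~\ref{c:nd}. Then $Q$ is continuous on $[0,1]$ and continuously differentiable on $[0,1)$, with
\begin{equation}\label{e:der}
Q'(t)=\int_{B_1\times B_2}K(x_1,x_2)\big(I^+_t(x_1,x_2)-I^-_t(x_1,x_2)\big)\,\dd x_1\dd x_2 .
\end{equation}
Consequently
\begin{equation}\label{e:main}
\prob[A_1\cap A_2]-\prob[A_1]\prob[A_2]=\int_{B_1\times B_2}K\,(\dd\pi^+-\dd\pi^-).
\end{equation}
\end{theorem}

\begin{remark}\label{r:improper}
The right-hand side of \eqref{e:main} means $\lim_{\tau\uparrow1}\int K\,(\dd\pi^+_\tau-\dd\pi^-_\tau)$, which is also how it arises in the last step of the proof in \cite{bmr}. By monotone convergence, this limit equals $\int K\,\dd\pi^+-\int K\,\dd\pi^-$ whenever that difference is defined. Appendix~\ref{a:mass} shows that both terms can be infinite when $B_1$ and $B_2$ overlap, so the convention cannot be dropped.
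\end{remark}

\section{Heart of the proof: a common perturbation}

In this section we prove Theorem~\ref{t:main}. We use three auxiliary lemmas, proved in Section~\ref{s:aux}, and the Kac--Rice formula.

\subsection{Jumps of a topological event}
Let $\hat A$ define a topological event on a stratified set $B$, and write $\Phi=\one_{\hat A}$.

\begin{definition}[Regular and simple functions]
A point $x\in B$ is \emph{singular} for $u\in C^2(M)$ if $j_xu=0$. We call $u$ \emph{regular} if it has no singular point. We call it \emph{simple} (at $x\in F$) if
\begin{itemize}
\item[(S1)] $x$ is its unique singular point;
\item[(S2)] $d_xu|_{T_xF'}\ne0$ for every stratum $F'>F$;
\item[(S3)] $\det H_xu\ne0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:top}
The regular functions form an open set on which $\Phi$ is locally constant. If $u$ is simple at $x$, then:
\begin{enumerate}
\item The jump $D(u)=\lim_{a\downarrow0}\big(\Phi(u+a)-\Phi(u-a)\big)$ exists. Every non-regular $v$ close enough to $u$ is simple and has $D(v)=D(u)$.
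\item Let $(u_s)$ be a $C^1$ path in $C^2(M)$ with $u_0=u$ and $\dot u_0(x)\ne0$, where the dot denotes $\partial_s$. Then for small $s>0$ the functions $u_{\pm s}$ are regular, and
\[
\Phi(u_s)-\Phi(u_{-s})=D(u)\sgn\dot u_0(x).
\]
\item $u\in\piv^\pm_x(\hat A)$ if and only if $D(u)=\pm1$.
\end{enumerate}
\end{lemma}

We set $D(u)=0$ if $u$ is not simple. By the lemma, $D$ is a Borel function on $C^2(M)$ with values in $\{-1,0,1\}$.

\smallskip
To count jumps we use the following standard result; see \cite[Chapter 6]{aw} and \cite{aal}. Appendix~\ref{a:kr} contains a short proof of this exact version.

\begin{lemma}[Bulinskaya's lemma and the Kac--Rice formula]\label{l:kr}
Let $G$ be a Gaussian element of $C^2(M)^k$. Let $Z$ be a $C^1$ section of a Euclidean vector bundle of rank $n$ over a Riemannian manifold $N$, depending on $G$ in a continuous affine way. Suppose that $Z(z)$ is non-degenerate for every $z\in N$, with density $p_z$.
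\begin{enumerate}
\item If $\dim N<n$, then a.s.\ $Z$ has no zeros.
\item If $\dim N=n$, then a.s.\ $\det d_zZ\ne0$ at every zero, and for Borel $w\ge0$
\[
\E\sum_{z:\,Z(z)=0}w(z,G)=\int_Np_z(0)\,\E\big[w(z,G)\,|\det d_zZ|\ \big|\ Z(z)=0\big]\,\dd z .
\]
The same holds for signed $w$ if the integral is finite for $|w|$.
\end{enumerate}
\end{lemma}

We will apply this to maps $(s,x)\mapsto j_xu_s$, with $x$ in a stratum. At a zero, the differential of such a map is block triangular, with determinant
\begin{equation}\label{e:jac}
\det\begin{pmatrix}\dot u_s(x)&0\\ \ast&H_xu_s\end{pmatrix}=\dot u_s(x)\det H_xu_s .
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}
Let $g$ be a copy of $f-\mu$ independent of $(f,\tilde f)$, and put $G=(f,\tilde f,g)$. For $t\in(-1,1)$ define two paths of fields
\[
u^i_s=\mu+\sqrt{1-s^2}\,(f^i_t-\mu)+sg,\qquad s\in(-1,1),\quad i=1,2 .
\]
Comparing covariances, we see that
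\begin{equation}\label{e:law}
(u^1_{s_1},u^2_{s_2})\overset{\text{law}}{=}(f^1_r,f^2_r),\qquad
r=t\sqrt{(1-s_1^2)(1-s_2^2)}+s_1s_2\in(-1,1).
\end{equation}
Given $-1<a<b<1$, choose $\eps\in(0,1)$ and $t\in(-1,1)$ by
\begin{equation}\label{e:param}
\eps^2=\tfrac12(b-a),\qquad t(1-\eps^2)=\tfrac12(a+b),
\end{equation}
and let $\Delta_i=\Phi_i(u^i_\eps)-\Phi_i(u^i_{-\eps})$. In \eqref{e:law} we have $r=b$ when $s_1=s_2=\pm\eps$, and $r=a$ when $s_1=-s_2=\pm\eps$. Expanding the product therefore gives the key identity
\begin{equation}\label{e:key}
\E[\Delta_1\Delta_2]=2\big(Q(b)-Q(a)\big).
\end{equation}

We now compute the left-hand side by counting jumps. The next lemma rules out every kind of singular point that Lemma~\ref{l:top} does not cover.

\begin{lemma}\label{l:gen}
Let $|t|<1$ and $i\in\{1,2\}$.
\begin{enumerate}
\item Almost surely $f$ is regular on $B_i$. Almost surely, for every $s\in(-1,1)$ and every singular point $x\in B_i$ of $u^i_s$, the function $u^i_s$ is simple at $x$ and $\dot u^i_s(x)\ne0$.
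\item For every $(x_1,x_2)\in B_1\times B_2$, under the conditioning in $\E_{t;x_1,x_2}$, the field $f^i_t$ a.s.\ satisfies \textup{(S1)} and \textup{(S2)} at $x_i$.
\end{enumerate}
\end{lemma}

Consider the times $s\in[-\eps,\eps]$ at which $u^i_s$ is not regular. By Lemmas~\ref{l:top} and~\ref{l:gen}(1), they a.s.\ form a closed discrete set that avoids $\pm\eps$. So there are finitely many, and $\Phi_i(u^i_s)$ is constant between them. Adding up the jumps,
\[
\Delta_i=\sum_{\substack{(s,x)\in(-\eps,\eps)\times B_i\\ j_xu^i_s=0}}D_i(u^i_s)\sgn\dot u^i_s(x).
\]
Hence $\Delta_1\Delta_2$ is a weighted count of the zeros of
\[
Z=(j_{x_1}u^1_{s_1},\,j_{x_2}u^2_{s_2})
\]
on the manifolds $(-\eps,\eps)^2\times F_1\times F_2$, where $F_i\in\calF_i$. By \eqref{e:law}, $Z$ is non-degenerate at every point. Its Jacobian at a zero is the product of two determinants \eqref{e:jac}, so the weight times the absolute Jacobian is
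\[
W=\prod_{i=1,2}\dot u^i_{s_i}(x_i)\,D_i(u^i_{s_i})\,|\det H_{x_i}u^i_{s_i}| .
\]
For $\theta=(t,s_1,s_2)\in(-1,1)^3$ and $r$ as in \eqref{e:law}, the Kac--Rice density is thus
\[
\rho(\theta;x_1,x_2)=\gamma_{r;x_1,x_2}(0)\,\E[W\mid Z=0].
\]

\begin{lemma}\label{l:cont}
For each $(x_1,x_2)$, the function $\rho$ is continuous in $\theta$. Moreover $\gamma_{r;x_1,x_2}(0)\,\E[\,|W|\mid Z=0]$ and $I^\pm_t(x_1,x_2)$ are bounded, uniformly in $(x_1,x_2)$ and locally uniformly in $\theta$.
\end{lemma}

It follows that $R(\theta)=\int_{B_1\times B_2}\rho(\theta;x_1,x_2)\,\dd x_1\dd x_2$ is continuous, and that Lemma~\ref{l:kr}(2) applies on each pair of strata. Together with \eqref{e:param} and \eqref{e:key}, it gives
\[
\frac{Q(b)-Q(a)}{b-a}=\frac{\E[\Delta_1\Delta_2]}{4\eps^2}
=\frac1{4\eps^2}\int_{-\eps}^{\eps}\int_{-\eps}^{\eps}R(t,s_1,s_2)\,\dd s_1\dd s_2 .
\]
If $a$ and $b$ tend to $t_0\in(-1,1)$, then $\eps\to0$ and $t\to t_0$. So $Q$ is continuously differentiable on $(-1,1)$, with $Q'(t)=R(t,0,0)$.

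At $s_1=s_2=0$ we have $u^i_0=f^i_t$, while $\dot u^1_0=\dot u^2_0=g$ is independent of $(f^1_t,f^2_t)$. Since $\E[g(x_1)g(x_2)]=K(x_1,x_2)$, we obtain
\begin{align*}
\rho(t,0,0;x_1,x_2)&=K(x_1,x_2)\,\gamma_{t;x_1,x_2}(0)\,
\E_{t;x_1,x_2}\Big[\prod_{i=1,2}D_i(f^i_t)\,|\det H_{x_i}f^i_t|\Big]\\
&=K(x_1,x_2)\big(I^+_t(x_1,x_2)-I^-_t(x_1,x_2)\big).
\end{align*}
The second equality follows from Lemma~\ref{l:top}(3), because by Lemma~\ref{l:gen}(2) each $f^i_t$ is a.s.\ simple at $x_i$ unless its Hessian determinant vanishes. This proves \eqref{e:der}.

Finally, $f^2_t\to f$ in $C^2(M)$ as $t\uparrow1$, and $\Phi_2$ is a.s.\ constant near $f$. Hence $Q(t)\to Q(1)=\prob[A_1\cap A_2]$. Since $Q(0)=\prob[A_1]\prob[A_2]$, integrating \eqref{e:der} over $[0,\tau]$ and letting $\tau\uparrow1$ gives \eqref{e:main}. \qed

\section{Proof of the auxiliary lemmas}\label{s:aux}

\subsection{Differential topology: Proof of Lemma~\ref{l:top}}
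We use Thom's first isotopy lemma in class $C^2$, for the proper projection $B\times I\to I$ onto an open interval. See \cite[\S\S10--11]{mather}, and \cite[Chapter II, \S5]{gwpl} for the fact that no frontier condition has to be assumed.

\begin{theorem}[Thom's first isotopy lemma]\label{t:thom}
Let $B\times I$ be partitioned into finitely many $C^2$ submanifolds of $M\times I$. Suppose that every pair of pieces satisfies \textup{(W)}, and that the projection to $I$ is a submersion on each piece. Then for each $s_0\in I$ there is an isotopy $(\phi_s)$ of $B$, defined for $s$ near $s_0$ and with $\phi_{s_0}=\mathrm{id}$, such that $(y,s_0)$ and $(\phi_s(y),s)$ always lie in the same piece.
\end{theorem}

\begin{lemma}\label{l:iso}
Let $u,h\in C^2(M)$. Suppose that the functions $u_s=u+sh$, $s\in I$, are either all regular or all simple at the same point $x\in F$. Then $\Phi(u_s)$ does not depend on $s$.
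\end{lemma}

\begin{proof}
Let $L=\emptyset$ in the first case and $L=\{x\}\times I$ in the second. For each stratum $F'$, cut $(F'\times I)\setminus L$ into three pieces according to the sign ($+$, $0$ or $-$) of $U(y,s)=u_s(y)$, and take $L$ as one more piece. It suffices to check the hypotheses of Theorem~\ref{t:thom}, since $\phi_s$ then preserves the strata and carries $\{u_{s_0}>0\}\cap B$ to $\{u_s>0\}\cap B$.

At a zero of $U$ in $(F'\times I)\setminus L$ we have $d_yu_s|_{T_yF'}\ne0$. So the pieces are $C^2$ manifolds on which the projection is a submersion. Condition (W) holds off $L$, because it is preserved by products and transverse intersections. This settles the first case.

In the second case we must also check (W) along $L$. The pieces on which $U\ne0$ are open in $F'\times I$ and inherit it. For the others, use a chart in which $x=0$ and $F$ is linear. Let $(y_n,s_n)\to(0,s)$ be zeros of $U$ in $(F'\times I)\setminus L$, and let $\nu_n$ be the gradient of $u_{s_n}|_{F'}$ at $y_n$. The tangent space of the piece is the orthogonal complement of $(\nu_n,h(y_n))$ in $T_{y_n}F'\times\R$. A secant from $L$ has the form $(y_n,s_n-s_n')$, and $y_n$ is within $o(|y_n|)$ of $T_{y_n}F'$. So it is enough to show that
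\begin{equation}\label{e:whitney}
h(y_n)=o(|\nu_n|)\qquad\text{and}\qquad\langle\nu_n,y_n\rangle=o(|\nu_n|\,|y_n|).
\end{equation}
Note that $j_xh=0$. If $F'>F$, then $|\nu_n|$ is bounded below by (S2), while $h(y_n)\to0$ and
\[
\langle\nu_n,y_n\rangle=u_{s_n}(y_n)+o(|y_n|)=o(|y_n|).
\]
If $F'=F$, then $|\nu_n|/|y_n|$ is bounded below by (S3), while Taylor's formula gives $h(y_n)=O(|y_n|^2)$ and
\[
\langle\nu_n,y_n\rangle=2u_{s_n}(y_n)+o(|y_n|^2)=o(|y_n|^2).
\]
Either way \eqref{e:whitney} holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:top}]
Suppose that $v_n\to u$, that $y_n\in F'$ is singular for $v_n$, and that $y_n\to y$. By (T),
\begin{equation}\label{e:closed}
u(y)=0\qquad\text{and}\qquad d_yu|_{T_yF'}=0,
\end{equation}
so $y$ is singular for $u$. As $B$ is compact, the regular functions form an open set. Lemma~\ref{l:iso} shows that $\Phi$ is constant on every ball inside it.

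Now let $u$ be simple at $x\in F$. By (S3) and the implicit function theorem, for $v$ near $u$ the restriction $v|_F$ has a unique critical point $x(v)$ in a fixed small neighbourhood of $x$, and $x(v)$ is $C^1$ in $v$. (If $\dim F=0$, then $x(v)=x$.) By \eqref{e:closed}, (S1) and (S2), no other point can be singular for $v$ when $v$ is close enough to $u$. Conditions (S2) and (S3) persist at $x(v)$ by continuity. So there is $\delta>0$ such that, on the ball $\|v-u\|<2\delta$, the critical value
\[
c(v)=v(x(v))
\]
has the following property: $v$ is regular if $c(v)\ne0$, and simple if $c(v)=0$. On this ball we also have $c(v+a)=c(v)+a$ for constants $a$.

Take a ball around $u$ of radius less than $\delta$ on which $|c|<\delta$. If $v$ lies in it and $\pm c(v)>0$, then $\pm c>0$ on the segments from $v$ to $v\pm\delta$ and from $v\pm\delta$ to $u\pm\delta$. These segments consist of regular functions, so
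\begin{equation}\label{e:sides}
\Phi(v)=\Phi(u\pm\delta)\qquad\text{for all $v$ near $u$ with $\pm c(v)>0$.}
\end{equation}
This gives (1), with $D=\Phi(u+\delta)-\Phi(u-\delta)$. It also gives (2), because $d_xu|_{T_xF}=0$ implies $\frac{\dd}{\dd s}c(u_s)\big|_{s=0}=\dot u_0(x)$.

For (3), it suffices to show that if $h\ge0$ or $h\le0$, then for all small $a>0$
\[
\Phi(u+ah)-\Phi(u-ah)=D(u)\sgn h(x).
\]
If $h(x)\ne0$, this is (2). If $h(x)=0$, then $x$ is an extremum of $h$ and $j_xh=0$. By (1), $u+sh$ is then simple at $x$ for all small $|s|$, so the left-hand side vanishes by Lemma~\ref{l:iso}.
\end{proof}

\subsection{Gaussian computations: Proof of Lemmas~\ref{l:gen} and~\ref{l:cont}}

\begin{proof}[Proof of Lemma~\ref{l:gen}]
(1) We drop the index $i$. Each $u_s$ has the law of $f$, so by Condition~\ref{c:nd} the following fields are non-degenerate at every point:
\begin{align*}
x&\mapsto j_xf, && x\in F;\\
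(s,x,y)&\mapsto(j_xu_s,\,j_yu_s), && x\in F,\ y\in F',\ x\ne y;\\
(s,x)&\mapsto\big(u_s(x),\,d_xu_s|_{T_xF'}\big), && x\in F<F'.
\end{align*}
Each has more components than parameters, so a.s.\ has no zeros by Lemma~\ref{l:kr}(1). This gives, in turn, the regularity of $f$, (S1) and (S2). By Lemma~\ref{l:kr}(2), the determinant \eqref{e:jac} is a.s.\ non-zero at every zero of $(s,x)\mapsto j_xu_s$. This gives (S3) and $\dot u_s(x)\ne0$.

(2) By symmetry take $i=1$, and let $x_1\in F$. For $y\ne x_1$, the values and differentials of $f^1_t$ at $x_1$ and $y$ and of $f^2_t$ at $x_2$ are jointly non-degenerate. Indeed, those of $f^1_t=f$ are non-degenerate by Condition~\ref{c:nd}, and those of $f^2_t$ are non-degenerate given $f$. So under the conditioning $j_yf^1_t$ is still non-degenerate for all $y\in B_1\setminus\{x_1\}$, and Lemma~\ref{l:kr}(1) gives (S1). Likewise, for $F'>F$ the derivative of $f^1_t$ along a fixed vector of $T_{x_1}F'\setminus T_{x_1}F$ still has positive variance, which gives (S2).
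\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cont}]
Restrict $\theta$ to a compact subset of $(-1,1)^3$. The covariance of $(u^i_{s_i}(x_i),d_{x_i}u^i_{s_i})_{i=1,2}$ is positive definite and continuous in $(\theta,x_1,x_2)$, so it is uniformly positive definite. Since $Z$ is an orthogonal projection of this vector, $\var(Z)^{-1}$ and $\gamma_{r;x_1,x_2}(0)$ are uniformly bounded.

The law of $G$ given $Z=0$ is the law of
\[
G_\theta=G-\cov(G,Z)\var(Z)^{-1}Z .
\]
Let $v^i_\theta$, $\dot v^i_\theta$ and $W_\theta$ be obtained from $u^i_{s_i}$, $\dot u^i_{s_i}$ and $W$ by substituting $G_\theta$ for $G$. Then $j_{x_i}v^i_\theta=0$ for every $\theta$. The fields $v^i_\theta$ and $\dot v^i_\theta$ are continuous in $\theta$, and their norms are at most $C(1+\|G\|)$. By \eqref{e:hess}, $|W_\theta|$ and the Hessian determinants are bounded by a fixed polynomial in $\|G\|$, which proves the bounds.

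Now fix $(x_1,x_2)$ and $\theta_0$. By dominated convergence, it remains to show that
\[
\theta\mapsto D_i(v^i_\theta)\,|\det H_{x_i}v^i_\theta|
\]
is a.s.\ continuous at $\theta_0$. By \eqref{e:law} and Lemma~\ref{l:gen}(2), $v^i_{\theta_0}$ a.s.\ satisfies (S1) and (S2). If it also satisfies (S3), then $D_i(v^i_\theta)$ is constant near $\theta_0$ by Lemma~\ref{l:top}(1). If not, the determinant tends to zero as $\theta\to\theta_0$, while $|D_i|\le1$.
\end{proof}

\appendix

\section{Proof of the Kac--Rice formula}\label{a:kr}

We deduce Lemma~\ref{l:kr} from the area formula, as is usual. The statements are local, so we may work near a point $z_0$, in an orthonormal frame of the bundle. Let $\xi=Z(z_0)$, with density $q$. By regression, $G=G'+\Lambda\xi$, where $\Lambda$ is deterministic and linear and $G'$ is independent of $\xi$. Hence
\[
Z(z)=Y(z)+S(z)\xi,
\]
where $Y$ is a $C^1$ field determined by $G'$, and $S$ is a deterministic $C^1$ matrix with $S(z_0)=\mathrm{Id}$. Shrink the neighbourhood so that $S$ is invertible, and put $\psi_a(z)=S(z)^{-1}(a-Y(z))$. Then $Z(z)=a$ if and only if $\xi=\psi_a(z)$, and at a zero $d_zZ=-S(z)\,d_z\psi_0$.

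Given $G'$, the map $\psi_0$ is a fixed $C^1$ map into $\R^n$. Its image is null if $\dim N<n$, and its set of critical values is null if $\dim N=n$. Since $\xi$ has a density, both almost sure statements follow. For $\dim N=n$, set $\Psi_z(G)=w(z,G)|\det d_zZ|$. Applying the area formula to $\psi_0$ and then averaging over $G'$ gives
\[
\E\sum_{Z(z)=0}w(z,G)=\int\frac{\E\big[\Psi_z(G'+\Lambda\psi_0(z))\,q(\psi_0(z))\big]}{|\det S(z)|}\,\dd z .
\]
It remains to check, for fixed $z$ and Borel $\Psi\ge0$, the case $a=0$ of
\[
\frac{\E\big[\Psi(G'+\Lambda\psi_a(z))\,q(\psi_a(z))\big]}{|\det S(z)|}=p_z(a)\,\E[\Psi(G)\mid Z(z)=a].
\]
The change of variables $\xi=\psi_a(z)$ proves this for almost every $a$. If $\Psi$ is bounded and continuous, both sides are continuous in $a$, so it holds at $a=0$. Both sides are integrals of $\Psi$ against finite Borel measures, so it then holds at $a=0$ for all Borel $\Psi\ge0$. \qed

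\section{On the volume of strata}\label{a:vol}

The following fact is used without comment in \cite{bmr}. We prove it so as to cover every stratified set.

\begin{lemma}
Every stratum $F$ of a stratified set has finite volume.
\end{lemma}

\begin{proof}
We use induction on $k=\dim F$. If $k=0$, then $F$ is compact and discrete. Let $k\ge1$. By compactness it suffices to work near a point of $\overline F\setminus F$, which we take as the origin of a chart. Let $p$ be the orthogonal projection onto $T_0F$. By (T) and (W), there is $r>0$ such that on $F\cap\{|x|<3r\}$ the Jacobian of $p$ is at least $1/2$ and $|p(x)|\ge|x|/2$. Let $\Omega$ be the open ball of radius $r$ in $T_0F$, and let $X=\overline F\cap\{|x|<2r\}\cap p^{-1}(\Omega)$. Then $p:X\to\Omega$ is proper. By the area formula, it is enough to show that $n(z)=\#(F\cap X\cap p^{-1}(z))$ is integrable on $\Omega$. Off the closed null set $p(X\setminus F)$ the map $p$ is a finite covering, so $n$ equals a finite constant $n_0$ on some open ball $\Omega_0\subset\Omega$.

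Fix a direction $e$. By Sard's theorem, for almost every line $\ell$ parallel to $e$, the space $p^{-1}(\ell)$ is transverse to all strata. Then $X\cap p^{-1}(\ell)$ consists of arcs in $F$ and of a number $v(\ell)$ of points in $(k-1)$-dimensional strata, which we call vertices. Near a vertex this set is a normal slice of $\overline F$. It is therefore a cone over a finite set whose size depends only on the connected component of the stratum \cite[Part I, \S1.4]{gm}. There are finitely many such components \cite[Chapter II, \S5]{gwpl}, so at most $m$ arcs accumulate at any vertex, with $m$ independent of $\ell$.

Each arc projects injectively to $\ell$. By properness, it either covers $\ell\cap\Omega$ or accumulates at a vertex. If $\ell$ meets $\Omega_0$, at most $n_0$ arcs cover $\ell\cap\Omega$, and so $n\le n_0+m\,v(\ell)$ on $\ell\cap\Omega$. By the area formula, $\int v(\ell)\,\dd\ell$ is at most the total volume in $X$ of the $(k-1)$-dimensional strata, which is finite by induction. Hence $n$ is integrable on $\Omega\cap(\Omega_0+\R e)$. Finitely many of these cylinders cover $\Omega$.
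\end{proof}

\section{On the mass of the pivotal measures}\label{a:mass}

Here we give the example announced in Remark~\ref{r:improper}. It plays no part in the proof of Theorem~\ref{t:main}.

Let $M=\R$ and $B_1=B_2=[0,1]$, and let $A_1=A_2$ be the event that $\{f>0\}\cap[0,1]$ has an even number of components. Then $|D(u)|=1$ whenever $u$ is simple at an interior point. Put $\eta(x)=e^{-1/x^6}$, define $\mu\in C^2(\R)$ by $\mu(0)=\mu'(0)=0$ and $\mu''(x)=x\cos(1/\eta(x))$, and let
\[
f(x)=\mu(x)+\xi_0+\xi_1x+\eta(x)\,(\xi_2+\xi_3x+\xi_4x^2+\xi_5x^3),
\]
where the $\xi_j$ are independent standard Gaussians. Condition~\ref{c:nd} holds by Hermite interpolation, and $K\ge1$ on $[0,1]^2$.

Let $r$ be small and write $\lambda=\eta(r)$. Integration by parts shows that $|\mu|+|\mu'|=O(\lambda)$ on $(0,r)$, and that $\int_0^r|\mu''|\ge\int_0^rx\cos^2(1/\eta(x))\,\dd x\ge r^2/5$. The last term of $f$ and its first two derivatives have standard deviation $O(\lambda^{2/3})$ on $(0,r)$.

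Take $x_1,x_2\in(0,r)$ and $0\le t\le1-\lambda$. Without the last term of $f$, the covariance of $(j_{x_1}f^1_t,j_{x_2}f^2_t)$ has determinant $(1-t^2)^2$ and least eigenvalue of order $1-t$. Both the covariance of the omitted term and the squared mean are $o(1-t)$ as $r\to0$. Hence $\gamma_{t;x_1,x_2}(0)\ge c/(1-t)$, and under the conditioning $(f^i_t)''(x_i)-\mu''(x_i)$ is $O(\lambda^{2/3})$ in $L^2$. Therefore
\[
(\pi^++\pi^-)\big((0,r)^2\big)\ge c'r^4\int_0^{1-\lambda}\frac{\dd t}{1-t}=c'r^{-2}.
\]
Letting $r\to0$ gives $\int K\,(\dd\pi^++\dd\pi^-)=\infty$. Since $\int K\,(\dd\pi^+_\tau-\dd\pi^-_\tau)$ has a finite limit by Theorem~\ref{t:main}, both $\int K\,\dd\pi^+$ and $\int K\,\dd\pi^-$ are infinite.

\end{document}
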